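\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
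\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\LL}{\mathfrak L}
\newcommand{\e}{\varepsilon}

\title{Classification of absolutely simple Lie algebras in oligomorphic tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the absolutely simple Lie algebras and superalgebras in every complex pre-Tannakian category that admits a tensor functor to an oligomorphic category. Each of them either belongs to Kac's list or comes from a unique Azumaya algebra with involution. One consequence is the conjecture of Harman and Kalinov on $\Rep(S_t)$.
\end{abstract}

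\tableofcontents

\section*{Introduction}

By a theorem of Deligne \cite{De2}, a complex pre-Tannakian category of moderate growth consists of representations of a supergroup. Lie theory in such a category is governed by Kac's list of simple Lie superalgebras \cite{Kac}. The interpolation categories $\Rep(S_t)$ and $\Rep(GL_t)$ \cite{De3} grow faster and have no fiber functor. Finding their simple algebras is one of the problems in Etingof's program of representation theory in complex rank \cite{Et}.

For $\Rep(S_t)$ the commutative case was settled by Sciarappa \cite{Sci} and Harman \cite{Har}, and the associative and Lie cases by Harman and Kalinov \cite{HK}. The last paper ends with a conjectural list of simple Lie superalgebras. Its method is to write $\Rep(S_t)$ inside an ultraproduct of categories of modular representations and to quote the classification of simple modular Lie algebras. For superalgebras, \cite{HK} sketches a proof for transcendental $t$; for algebraic $t$ the method depends on a conjecture of Leites.

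Since then Harman and Snowden \cite{HS} have placed $\Rep(S_t)$ in a much larger family: the categories $\Rep(G,\mu)$ attached to an oligomorphic group $G$ with a measure $\mu$. The groups $G$ are not classified. Moreover some of these categories, such as the Delannoy category, do not interpolate representations of finite groups, so the method of \cite{HK} is unavailable. Versions of Engel's theorem and Cartan's criterion are known in general tensor categories \cite{ACE}, but they do not say what the simple Lie algebras are.

\medskip

Here we classify the absolutely simple Lie algebras and superalgebras in all of these categories at once, and in every category with a tensor functor to one of them. A Lie algebra $\g$ is absolutely simple if its adjoint operators generate the whole algebra $\g\otimes\g^\vee$. For an associative algebra $R$ with involution and skew part $K$, put
$$
\LL(R)=[K,K]/\text{center}.
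$$
Our main result, Theorem \ref{main}, states that \emph{an absolutely simple Lie algebra either has moderate growth, and then comes from Kac's list, or is isomorphic to $\LL(R)$ for an Azumaya algebra with involution $R$, unique up to unique isomorphism.} Conversely, $\LL(R)$ is absolutely simple whenever such an $R$ does not have moderate growth. So these categories contain no new exceptional Lie algebras and no new Lie algebras of Cartan type. We assume no bound on the growth of the category and no invariant form on $\g$.

\medskip

Section 1 isolates the one property of the categories that we need, which we call having enough points. It attaches to $\g$ an ordinary locally finite Lie superalgebra $L$. Section 2 collects lemmas, and Section 3 treats algebras with involution and Herstein's construction $\LL(R)$ \cite{Her}.

\medskip

Section 4 contains the classification. Its model is the theorem of Bahturin, Baranov and Zalesski \cite{BBZ}, which describes the simple Lie subalgebras of locally finite associative algebras by Herstein's construction. That theorem does not apply here: $L$ is a superalgebra, it is usually not simple, and structures on $L$ need not come from the category. From the theory of locally finite algebras we borrow the use of chief factors (Kegel covers, see \cite{BS}) and the comparison of weights along embeddings \cite{Bar}. We combine these with the categorical trace and with finiteness of length to exclude solvable and Cartan type behavior, and we obtain a grading of $\g$ by the root system $BC_6$. The passage from this grading to $R$ is a categorical counterpart of the coordinatization theorems of \cite{Zel,BM,ABG}; we prove it directly.

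\medskip

In Section 5 we deduce the conjecture of \cite{HK} for every $t\notin\mathbb Z_{\ge0}$, and we list the simple Lie superalgebras in $\Rep(GL_t)$. No modular classification is used. We also show that Azumaya algebras cannot be replaced by the algebras $V\otimes V^\vee$ in general, even locally.

\section{Tensor categories with enough points.}

\subsection{Notation and definitions.}

The ground field is $\CC$. A \emph{pre-Tannakian category} is a rigid symmetric abelian tensor category with $\End(\one)=\CC$, finite-dimensional $\Hom$ spaces and objects of finite length. Tensor functors are symmetric and exact, hence faithful. The odd line in $\sVec$ is denoted by $\Pi$. A Lie superalgebra in $\cC$ is a Lie algebra in $\cC\boxtimes\sVec$, so superalgebras need no separate treatment. Subspaces of super vector spaces are always graded. A formula written with elements of objects stands for the corresponding identity between morphisms.

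Put $\uEnd(X)=X\otimes X^\vee$. For $X\ne0$ the functor $Y\mapsto X\otimes Y$ is an equivalence from $\cC$ to the category of $\uEnd(X)$-modules (Morita equivalence). In particular $X$ is a simple module and $\uEnd(X)$ is a simple algebra.

\begin{defn}
An object is \emph{small} if some Schur functor kills it, and \emph{large} otherwise.
\end{defn}

Small objects are closed under sums, tensor products and subquotients. They are the objects of moderate growth, and the tensor subcategory generated by a small object is a category of representations of an affine supergroup \cite{De2}.

\begin{defn}
A Lie or associative algebra $X$ is \emph{absolutely simple} if its product is nonzero and the left and right multiplications generate $\uEnd(X)$ as a unital algebra.
\end{defn}

An absolutely simple algebra is simple. The converse holds for finite-dimensional superalgebras over an algebraically closed field of characteristic $\ne2$, by the super version of Burnside's theorem. Indeed, if an odd operator $\theta$ supercommutes with all multiplications, then $\theta^2(ab)$ equals both $\theta(a)\theta(b)$ and its negative, so $\theta$ is not invertible.

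\begin{defn}
An \emph{algebra with involution} is an associative algebra $R$, not assumed unital, with an isomorphism $*:R\to R^{\op}$ of square $1$. It is \emph{absolutely simple} if its product is nonzero and the left multiplications together with $*$ generate $\uEnd(R)$. We denote by $K(R)$ the Lie algebra $\ker(1+*)$, and by $\LL(R)$ the quotient of $[K(R),K(R)]$ by its center.
\end{defn}

A nonzero unital algebra $A$ is \emph{Azumaya} if $A\otimes A^{\op}\to\uEnd(A)$ is an isomorphism. All the properties just defined are preserved and reflected by tensor functors.

\subsection{Points and dense subspaces.}

A homogeneous \emph{point} of $X$ is a morphism $\one\to X$ (even) or $\Pi\to X$ (odd).

\begin{defn}
A pre-Tannakian category $\cC$ has \emph{enough points} if there is a directed system of pre-Tannakian categories $\cT_i$ and tensor functors, with compatible tensor functors $\cC\boxtimes\sVec\to\cT_i$, such that the following holds. For every nonzero morphism $f:X\to Y$ in $\cT_i$ there are $j\ge i$ and a point $x$ of $X$ in $\cT_j$ with $fx\ne0$.
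\end{defn}

We write $\cT$ for the colimit of the system and omit the transition functors from the notation. Put $X(\cT_i)=\Hom_{\cT_i}(\one,X)\oplus\Hom_{\cT_i}(\Pi,X)$ and $X(\cT)=\bigcup_iX(\cT_i)$. If $X$ is an algebra, then $X(\cT)$ is a superalgebra. It is locally finite, because the subalgebras $X(\cT_i)$ are finite-dimensional. The categorical trace is a supertrace $\tr$ on $\uEnd(X)(\cT)$. It vanishes on nilpotent homogeneous elements, because the $\cT_i$ are abelian.

\begin{defn}
A subspace $I\subset X(\cT)$ is \emph{dense} if no nonzero morphism $X\to Y$ in $\cT$ kills $I$.
\end{defn}

The following facts will be used freely. The space $X(\cT)$ is dense. Epimorphisms take dense subspaces to dense subspaces. If $I$ and $I'$ are dense in $X$ and $X'$, then the image of $I\otimes I'$ is dense in $X\otimes X'$; by rigidity this can be checked one variable at a time. A dense subspace $I$ of a large object $X$ is infinite-dimensional, since otherwise $X$ is a quotient of the object $I$ of $\sVec$. Finally, an invertible object is simple and has a nonzero point, so it is isomorphic in $\cT$ to $\one$ or $\Pi$.

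\subsection{Oligomorphic categories.}

Let $G$ be an oligomorphic group with a measure $\mu$. In \cite{HS} each smooth $G$-set $\Omega$ with finitely many orbits gives a permutation object, and morphisms between permutation objects are $G$-invariant matrices. By an \emph{oligomorphic category} we mean the category $\Rep(G,\mu)$ of finite length representations, where $\mu$ is quasi-regular and satisfies property (P) of \cite{HS}. By \cite[\S13]{HS} it is pre-Tannakian. Also, for all sufficiently small open subgroups $U$, the category $\Rep(U,\mu)$ is semisimple and its objects are the summands of permutation objects. Examples are $\Rep(S_t)$, the interpolations of $\Rep(GL_n(\mathbb F_q))$, the Delannoy category, and categories attached to homogeneous trees.

\begin{prop}\label{examples}
\textbf{a)} Oligomorphic categories have enough points.\\
\textbf{b)} If $\cC$ has enough points, then so does every pre-Tannakian category with a tensor functor to $\cC\boxtimes\sVec$.
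\end{prop}

\begin{proof}
For a) take the categories $\Rep(U,\mu)\boxtimes\sVec$, for small open $U$, with the restriction functors. It suffices to consider a nonzero morphism between permutation objects. Its matrix has a nonzero column, indexed by some $\omega\in\Omega$. The delta function at $\omega$ is the required point over the stabilizer of $\omega$. For b) use the same system as for $\cC$.
\end{proof}

For integer $t$ we understand $\Rep(S_t)$ and $\Rep(GL_t)$ to be the abelian envelopes. The generator of $\Rep(S_t)$ is large of dimension $t$, so it defines a tensor functor $\Rep(GL_t)\to\Rep(S_t)$ \cite{EHS}. Hence $\Rep(GL_t)$ has enough points.

\section{Technical results.}

The lemmas of this section can be consulted as they are needed.

\subsection{Facts about finite-dimensional Lie superalgebras.}

Let $\Lambda(r)$ be the Grassmann algebra, $\Lambda^+$ its maximal ideal, and $\Theta=\Lambda^+/(\Lambda^+)^2$. The superalgebra $W(r)=\Der\Lambda(r)$ is filtered by
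$$
W^p=\{D\mid D\Lambda^+\subset(\Lambda^+)^{p+1}\},\qquad p\ge-1.
$$
We have $[W^p,W^q]\subset W^{p+q}$ and $W^p/W^{p+1}=\Lambda^{p+1}\Theta\otimes\Theta^\vee$. The even part of $W(r)$ lies in $W^0$, and $W^1$ is nilpotent.

A \emph{chief factor} of $\fb$ is a minimal nonzero ideal $\mf p/\mf q$ of a quotient $\fb/\mf q$. Every subalgebra $\fa\simeq\mf{sl}_2$ of $\fb$ is \emph{covered} by some factor of a chief series, meaning that $\fa\subset\mf p$ and $\fa\cap\mf q=0$. This factor is nonabelian.

\begin{thm}\label{kac}
Let $\fb$ be a finite-dimensional Lie superalgebra.\\
\textbf{a)} If $\fb_{\bar0}$ is solvable, then so is $\fb$ \cite[\S1.3]{Kac}. In this case every finite-dimensional irreducible $\fb$-module is induced from a module of dimension at most $2$ over a subalgebra containing $\fb_{\bar0}$ \cite{Ser}.\\
\textbf{b)} A nonabelian chief factor of $\fb$ is differentiably simple, so it has the form $\fs\otimes\Lambda(r)$ with $\fs$ simple. Its derivation algebra is $(\Der\fs\otimes\Lambda(r))\rtimes W(r)$ \cite{Che}. The quotient $\Out\fs=\Der\fs/\fs$ has dimension at most $3$ \cite[\S5.1]{Kac}.\\
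\textbf{c)} Apart from exceptions of bounded dimension, a simple $\fs$ either belongs to one of the classical series $\mf{sl}(a|b)$, $\mf{psl}(a|a)$, $\mf{osp}(a|2b)$, $\mf{spe}(a)$, $\mf{psq}(a)$, or is one of the Cartan type subalgebras $W(r)$, $S(r)$, $\widetilde S(r)$, $H(r)$ of $W(r)$ \cite{Kac}. Ordinary simple Lie algebras are included here.
\end{thm}

Below, a \emph{semisimple subalgebra} is a finite-dimensional semisimple Lie subalgebra of the even part. The \emph{rank} of a Lie superalgebra is the supremum of the ranks of its semisimple subalgebras. By c), finite-dimensional simple superalgebras of bounded rank have bounded dimension.

If $\fs$ belongs to a classical series, it is a subquotient of $\mf{gl}(Y_{\fs})$ for its defining superspace $Y_{\fs}$. A Levi subalgebra of $\fs_{\bar0}$ is a sum of at most two algebras of the form $\mf{sl}(Y)$, $\mf{so}(Y)$ or $\mf{sp}(Y)$. Over it, $Y_{\fs}$ is a sum of the modules $Y$, their duals, and trivial modules.

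\begin{lemma}\label{solvable}
Let $M$ be a finite-dimensional irreducible module over a solvable $\fb$. If $\str_M(y_1\cdots y_j)\ne0$ for some $y_1,\dots,y_j\in\fb$, then $\dim M\le2^{j+1}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{kac}a) to $M^\vee$. Then $M$ is coinduced from a module $M'$ with $\dim M'\le2$ over a subalgebra of codimension $0|r$. So $M\simeq\Lambda(r)\otimes M'$, and each element of $\fb$ acts as a derivation of $\Lambda(r)$ plus a $\Lambda(r)$-linear operator. Hence $y_1\cdots y_j$ is a sum of operators $\xi_A\partial_B\otimes u$ with $A,B\subset\{1,\dots,r\}$ and $|B|\le j$. The supertrace of $\xi_A\partial_B$ on $\Lambda(r)$ vanishes unless $A=B=\{1,\dots,r\}$. Therefore $r\le j$.
\end{proof}

An element of a semisimple Lie algebra is \emph{rational} if it lies in the $\mathbb Q$-span of the coroots of some Cartan subalgebra.

\begin{lemma}\label{eigen}
Let $\fl$ be a semisimple Lie algebra. Suppose that $\fl$ acts by derivations on $X=\fs\otimes\Lambda(r)$ with $\fs$ simple, or that $\fl$ maps to a Cartan type superalgebra $X\subset W(r)$. Let $h\in\fl$ be rational, with eigenvalues $\lambda_1,\dots,\lambda_r$ on $\Theta$. Then some eigenvalue of $h$ on $X$ is at least
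$\frac12\sum_a|\lambda_a|-\max_a|\lambda_a|$, where an empty maximum is $0$.
\end{lemma}

\begin{proof}
The element $h$ has trace zero on every finite-dimensional $\fl$-module. So we may assume that some $\lambda_a\ne0$. Then $A=\{a\mid\lambda_a>0\}$ is a nonempty proper subset of $\{1,\dots,r\}$, and $\sum_{a\in A}\lambda_a=\frac12\sum_a|\lambda_a|$. Let $\xi_a$ be an eigenbasis of $\Theta$, and pass to the associated graded module of $X$. For $X=\fs\otimes\Lambda(r)$ it contains $x\otimes\xi_A$, where $x\in\fs$ is an eigenvector with nonnegative eigenvalue. For $X=W(r),S(r),\widetilde S(r)$ it contains $\xi_A\partial_b$ with $b\notin A$. For $X=H(r)$ it is $\bigoplus_{p=1}^{r-1}\Lambda^p\Theta$, which contains $\xi_A$.
\end{proof}

\subsection{Lemmas on multiplication algebras.}

\begin{lemma}\label{corner}
Let $M\subset\uEnd(X)$ be a subalgebra containing a nonzero idempotent $q\in\End(X)$ with $qMq=\uEnd(qX)$. Suppose that $qX$ generates the $M$-module $X$, and that $q$ kills no nonzero submodule. Then $M=\uEnd(X)$.
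\end{lemma}

\begin{proof}
The object $Mq$ is a right $\uEnd(qX)$-submodule of $X\otimes(qX)^\vee$. By Morita equivalence it equals $Y\otimes(qX)^\vee$ for some $Y\subset X$, and $Y=MqX=X$. In the same way $qM=qX\otimes(X/Y')^\vee$, where $Y'$ is the largest subobject killed by $qM$. This is a submodule killed by $q$, so $Y'=0$. Thus $MqM=X\otimes X^\vee$.
\end{proof}

The next lemma is the usual argument with Capelli identities.

\begin{lemma}\label{capelli}
Let $X$ be a large absolutely simple algebra in a category with enough points, and let $I\subset X(\cT)$ be a dense subalgebra. For every $d$ there are a finite-dimensional subalgebra $\mf c\subset I$ and a nonzero homogeneous $z\in\mf c$ which is killed by every homomorphism from $\mf c$ to a superalgebra of dimension at most $d$.
\end{lemma}

\begin{proof}
Put $r=d+1$ and choose linearly independent $x_1,\dots,x_r\in I$ of the same parity $e$. They define a monomorphism $(\Pi^{e})^{\oplus r}\to X$. Hence $u\mapsto(ux_1,\dots,ux_r)$ is an epimorphism $\uEnd(X)\otimes\Pi^e\to X^{\oplus r}$. An iterated product $w:X^{\otimes r}\to X$ is nonzero, because $X\cdot X=X$. Consider the morphism
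$$
f(u_1,\dots,u_r)=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,w(u_1x_{\sigma(1)},\dots,u_rx_{\sigma(r)}).
$$
It is an epimorphism onto $(X^{\oplus r})^{\otimes r}$ followed by a morphism which equals $w$ on the summand indexed by $(1,\dots,r)$. So $f\ne0$.

Products of multiplications by elements of $I$ span a dense subspace of $\uEnd(X)$. Thus $z=f(u_1,\dots,u_r)\ne0$ for some such homogeneous products $u_a$. Let $\mf c$ be generated by the elements of $I$ occurring in this expression. The expression is alternating in $x_1,\dots,x_r$, so it vanishes when their images are linearly dependent.
\end{proof}

\subsection{Lemmas on $\mf{sp}_{12}$.}

From now on $\fk=\mf{sp}(P)$ with $\dim P=12$. The weights of $P$ are $\e_a$, $a=\pm1,\dots,\pm6$, where $\e_{-a}=-\e_a$; we also put $\e_0=0$. For a weight $\alpha\in\mathbb Z^6$ let $|\alpha|$ be the sum of the absolute values of its coordinates, and put
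$$
\Xi=\{\alpha\mid|\alpha|\le1\},\qquad\Delta=\{\alpha\mid|\alpha|\le2\}.
$$
A \emph{$\Delta$-module} is a sum of finite-dimensional irreducible $\fk$-modules whose weights lie in $\Delta$. We use the same term for (ind-)objects with an action of $\fk$. These are the modules killed by a certain ideal of finite codimension in $U(\fk)$. By complete reducibility this ideal equals its square, so $\Delta$-modules are closed under subquotients and extensions. In a $\Delta$-module $X$, a root vector maps $X_{\e_a+\e_b}$ onto $X_{2\e_a}$ whenever $a,b\ne0$ and $|a|\ne|b|$.

For $\dim Y\ge24$, the action on $P\oplus P^\vee\subset Y$, trivial on a complement, gives a \emph{standard embedding} of $\fk$ into each of $\mf{sl}(Y)$, $\mf{so}(Y)$, $\mf{sp}(Y)$.

Let $J_0$ be the kernel of the surjection $U(\fk)\to\End(P)\times\CC$. It kills every finite-dimensional module with weights in $\Xi$.

\begin{lemma}\label{rigid}
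Let $D$ be an ordinary unital $\CC$-algebra with involution. If a homomorphism $\fk\to K(D)$ makes $K(D)$ a $\Delta$-module, then $J_0$ maps to zero in $D$.
\end{lemma}

\begin{proof}
If $x$ is a root vector of weight $\alpha$, then $x^3$ is skew of weight $3\alpha\notin\Delta$, so $x^3=0$. By the standard identities in $U(\mf{sl}_2)$ the coroots are then algebraic in $D$. By the PBW theorem the image of $U(\fk)$ is finite-dimensional. So it is a product of algebras $\End(Y)$ with $Y$ irreducible.

Each $Y$ is self-dual, so each factor is $*$-stable, with skew part $S^2Y$ or $\Lambda^2Y$. If $Y$ has highest weight $\lambda\ne0$, both modules have the weight $2\lambda-\beta$, where $\beta$ is a simple root not orthogonal to $\lambda$. For $|\lambda|\ge3$ this weight is not in $\Delta$. For $\lambda=2\e_1$ and $\lambda=\e_1+\e_2$ it is $3\e_1+\e_2$ and $2\e_1+\e_2+\e_3$ respectively, again not in $\Delta$. Hence $\lambda=\e_1$.
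\end{proof}

\begin{defn}
A \emph{frame} in a unital (ind-)algebra with involution $R$ is a homomorphism $\fk\to\Hom(\one,K(R))$ under which $J_0$ maps to zero.
\end{defn}

A frame gives matrix units $e_{ab}$ in $R$ for $a,b\ne0$. Put $p_a=e_{aa}$ and $p_0=1-\sum_{a\ne0}p_a$. Then $p_a^*=p_{-a}$, and $p_aRp_b$ has adjoint weight $\e_a-\e_b$. In the next lemma the indices may be zero.

\begin{lemma}\label{frame}
Let $R$ have a frame, and put $K=K(R)$.\\
\textbf{a)} For $|a|\ne|b|$ the map $r\mapsto r-r^*$ is an isomorphism $p_aRp_b\to K_{\e_a-\e_b}$, with inverse $x\mapsto p_axp_b$. If $|a|,|b|,|c|$ are distinct, $r\in p_aRp_b$ and $s\in p_bRp_c$, then
\begin{equation}\label{bracket}
[r-r^*,s-s^*]=rs-(rs)^*.
\end{equation}
\textbf{b)} Suppose that $K\subset Rp_1R$. Then the Lie subalgebra $K'$ generated by the $K_\alpha$, $\alpha\ne0$, is perfect, generates $Rp_1R$ as an associative algebra, and equals $[K,K]$.
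\end{lemma}

\begin{proof}
a) The weight space $R_{\e_a-\e_b}$ is $p_aRp_b\oplus p_{-b}Rp_{-a}$, and $*$ exchanges the summands. In (\ref{bracket}) six of the eight products vanish by orthogonality of the idempotents.

b) The subalgebra $K'$ is normalized by $K_0$, so it is an ideal of $K$. It contains the image of $\fk$, so it is perfect. The associative algebra generated by $K'$ contains the matrix units. By a) it contains $p_aRp_b$ for $|a|\ne|b|$. Hence it contains $Rp_1$ and $p_1R$, and it equals $R'=Rp_1R$.

The identity $[uv,w]=[u,vw]+[v,wu]$ now gives $[R',R']=[K',R']$. For skew $x$ we have $[x,s]^*=[x,s^*]$. Taking skew parts, we get $[K,K]\subset[K',K]\subset K'$.
\end{proof}

\section{Absolutely simple algebras with involution.}

In Sections 3 and 4, $\cC$ has enough points and the system $\cT_i$ is fixed.

\subsection{Structure.}

An Azumaya algebra with any involution is absolutely simple. So is $A\times A^{\op}$ with the exchange involution, if $A$ is Azumaya. Locally there are no other examples. In other words, the absolutely simple algebras with involution are the Azumaya algebras with an involution of the first or the second kind.

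\begin{prop}\label{azumaya}
Let $R$ be an absolutely simple algebra with involution in $\cC$. Then $R$ is unital. In some $\cT_i$ it is either Azumaya, or isomorphic to $A\times A^{\op}$ with $A$ Azumaya and the exchange involution. If every invertible object of $\cC$ is $\one$ or $\Pi$, this alternative holds in $\cC$ itself.
\end{prop}

\begin{proof}
Since $R$ has no proper nonzero $*$-ideal, $R^2=R$. Let $M_0\ne0$ be the image of $R\otimes A'$ in $\uEnd(R)$, where $A'=R^{\op}$ acts by right multiplication, and let $M_1=M_0\circ*$. Both $M_0+M_1$ and $M_0\cap M_1$ are stable under multiplication by the generators of $\uEnd(R)$ on either side, so they are ideals. Hence either $M_0=\uEnd(R)$, or $\uEnd(R)=M_0\oplus M_1$ is a $\mathbb Z/2$-grading.

In the second case $M_0$ contains $1$, and hence all left and right multiplications. By Morita equivalence, twisting the module $R$ by the grading automorphism gives $R\otimes\ell$ with $\ell$ invertible. Pass to a category in which $\ell$ is $\one$ or $\Pi$. Then the grading automorphism is conjugation by an invertible homogeneous point $\theta$ of $\uEnd(R)$. It supercommutes with all multiplications, so it is even, as in Section 1.1. Its square is central, and we may assume that $\theta^2=1$. The eigenspaces of $\theta$ are ideals exchanged by $*$. So $R=A\times A^{\op}$, and $M_0$ is the centralizer $\uEnd(A)\times\uEnd(A^{\op})$ of $\theta$.

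In the first case put $A=R$. In both cases $A\otimes A^{\op}\to\uEnd(A)$ is surjective. Then the two-sided multiplications of $A\otimes A^{\op}$ fill $\uEnd(A\otimes A)$. So $A\otimes A^{\op}$ is simple, and the map is an isomorphism.

It remains to find the unit. Let $\lambda,\lambda':A\to\uEnd(A)$ be left and right multiplication. They are injective because $A$ is simple. As $A\otimes A^{\op}$ is unital, $\lambda(A)\otimes\lambda'(A)$ contains $1\otimes1$. Hence $\lambda(A)$ and $\lambda'(A)$ contain $1$, and $A$ has a unit. Thus left and right multiplication embed $R$ in $\uEnd(R)$ with images containing $1$. Tensor functors reflect this property, so $R$ is unital in $\cC$.
\end{proof}

\subsection{The associated Lie algebra.}

\begin{lemma}\label{frameexists}
A large absolutely simple algebra with involution $R$ has a nonzero frame in some $\cT_i$.
\end{lemma}

\begin{proof}
Let $A$ be the large Azumaya algebra from the last proof. Suppose that the simple modules of all the superalgebras $A(\cT_i)$ have bounded dimension. Lemma \ref{capelli} gives a homogeneous $z\ne0$ lying in the radical of $A(\cT_i)$ for all large $i$. For homogeneous points $a,b$ the operator $\lambda(za)\lambda'(b)$ is then nilpotent, so it has trace zero. The operators $\lambda(a)\lambda'(b)$ span a dense subspace of $\uEnd(A)$, and the trace pairing on $\uEnd(A)$ is perfect. So $\lambda(z)=0$, a contradiction.

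Hence for some $i$ the finite-dimensional algebra $D=R(\cT_i)_{\bar0}$ has a simple module $Y$ with $\dim Y\ge24$. The factor $\End(Y)$ of $D/\operatorname{rad}D$ is either $*$-stable or exchanged with another factor. So $K(D/\operatorname{rad}D)$ has a summand $\mf{so}(Y)$, $\mf{sp}(Y)$ or $\mf{gl}(Y)$. Take a standard embedding of $\fk$ into this summand, and lift it to $K(D)$ by Levi's theorem. Under left multiplication by $\fk$, the composition factors of $D$ are $P$ and $\CC$. So $J_0$ maps to zero.
\end{proof}

\begin{thm}\label{converse}
If $R$ is a large absolutely simple algebra with involution, then $\LL(R)$ is a large absolutely simple Lie algebra.
\end{thm}

\begin{proof}
We may work in a category $\cT_i$ where $R$ has a nonzero frame. Then $Rp_1R$ is a nonzero $*$-ideal, so it equals $R$, and Lemma \ref{frame} applies. Thus $K'=[K,K]$ is perfect, $\g=\LL(R)$ has zero center, and $\g_\beta=K_\beta$ for $\beta\ne0$. The bracket makes $K'$ a quotient of $\Lambda^2\g$, and $K'$ generates $R$. So $\g$ is large.

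Let $M\subset\uEnd(\g)$ be the unital algebra generated by the adjoint operators. It contains the projection $q$ onto $\g_\alpha\simeq p_1Rp_2$, where $\alpha=\e_1-\e_2$. We check the hypotheses of Lemma \ref{corner}.

Applying (\ref{bracket}) twice, with the auxiliary index $3$, shows that $qMq$ contains the left multiplications by $p_1Rp_1$ and the right multiplications by $p_2Rp_2$. Choose $w\in Sp(P)$ representing the Weyl group element that exchanges $\e_1$ and $-\e_2$, and regard it as the point $w+p_0$ of $R$. Conjugation by $w$ is a product of exponentials of root vectors, so it belongs to $M$. On $p_1Rp_2\simeq\g_\alpha$ it acts by $r\mapsto-wr^*w^{-1}$. Therefore $qMq$ contains the compressions to $p_1Rp_2$ of all operators $r\mapsto urv$ and $r\mapsto ur^*v$. These operators span $\uEnd(R)$, so $qMq=\uEnd(\g_\alpha)$.

The ideal generated by $\g_\alpha$ contains $\fk$, hence all $\g_\beta$ with $\beta\ne0$, hence $\g$.

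Let $Y$ be an ideal with $Y_\alpha=0$. By Weyl symmetry it has no weights $\e_a+\e_b$ with $a,b\ne0$ and $|a|\ne|b|$, and so no weights $2\e_a$. Let $Y'\subset p_1Rp_0$ correspond to $Y_{\e_1}$. By (\ref{bracket}) we have $Y'Rp_2=0$. Since $R=Rp_2R$, this gives $Y'=0$. So $Y$ has weight zero. Then $[Y,\g_\beta]\subset Y_\beta=0$ for all $\beta\ne0$. Thus $Y$ is central, and $Y=0$.
\end{proof}

\section{Classification of absolutely simple Lie algebras.}

Let $\g$ be a large absolutely simple Lie algebra in $\cC$, and put $L=\g(\cT)$. The nonempty products of adjoint operators span a nonzero ideal of $\uEnd(\g)$, so they span all of it. Since this object has finite length, we can fix $n$ such that
\begin{equation}\label{width}
\bigoplus_{j=1}^n\g^{\otimes j}\to\uEnd(\g),\qquad y_1\otimes\dots\otimes y_j\mapsto\ad y_1\cdots\ad y_j,
\end{equation}
is an epimorphism.

\subsection{Dense subalgebras.}

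\begin{lemma}\label{dense}
Let $I\subset L$ be a dense subalgebra and $x\in I$ a nonzero homogeneous element. The elements $\ad y_1\cdots\ad y_j(x)$, with $j\le n$ and $y_a\in I$, span a dense subspace. Consequently nonzero ideals of $I$ are dense, and any two of them have nonzero intersection.
\end{lemma}

\begin{proof}
Evaluation at $x$ is an epimorphism from $\uEnd(\g)$ to $\g$ or $\Pi\g$. Compose it with (\ref{width}). For the last statement, note that the bracket cannot vanish on a pair of dense subspaces.
\end{proof}

\begin{prop}\label{sl2}
Every dense subalgebra $I\subset L$ contains a copy of $\mf{sl}_2$.
\end{prop}

\begin{proof}
Suppose not. By Levi's theorem and Theorem \ref{kac}a), all finite-dimensional subalgebras of $I$ are solvable. Take $z$ and $\mf c$ from Lemma \ref{capelli} with $d=4^{n+1}$. The ideal of $I$ generated by $z$ is dense, and $\tr:\uEnd(\g)\to\one$ is a nonzero morphism. So by (\ref{width}) this ideal contains homogeneous elements $y_1,\dots,y_j$, with $1\le j\le n$, such that
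$$
\tr(\ad y_1\cdots\ad y_j)\ne0.
$$
Choose a finite-dimensional subalgebra $\fb$ with $\mf c\subset\fb\subset I$ such that the $y_a$ lie in the ideal of $\fb$ generated by $z$.

The operators $\ad\fb$ generate a finite-dimensional unital subalgebra of $\uEnd(\g)(\cT)$. On it, $\tr$ is an even supertrace vanishing on the radical. So it is a linear combination of the supertraces of the simple modules. Hence $\str_M(y_1\cdots y_j)\ne0$ for some irreducible $\fb$-module $M$. By Lemma \ref{solvable}, $\dim\mf{gl}(M)\le d$. Then $z$ acts on $M$ by zero, and so do the $y_a$. This is a contradiction.
\end{proof}

\begin{prop}\label{rank}
Every dense subalgebra of $L$ has infinite rank.
\end{prop}

\begin{proof}
Otherwise choose a dense subalgebra $I$ of the smallest possible rank $\rho<\infty$. Let $I'\subset I$ be a dense subalgebra and $I''$ a nonzero ideal of $I'$. We claim that $I''$ contains every subalgebra $\fa\simeq\mf{sl}_2$ of $I'$. Indeed, $I''$ is dense, so it contains a semisimple subalgebra $\fl$ of rank $\rho$. If $\fa\cap I''=0$, then the algebra generated by $\fa$ and $\fl$ has an ideal containing $\fl$ with quotient $\fa$. Its rank exceeds $\rho$, which is impossible.

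Fix $\fa\simeq\mf{sl}_2$ in $I$, and let $I'$ be the ideal of $I$ that it generates. Let $d$ bound the dimensions of the finite-dimensional simple Lie superalgebras of rank at most $\rho$. Take $z\in\mf c\subset I'$ from Lemma \ref{capelli}. By the claim we may enlarge $\mf c$ so that $\fa$ lies in the ideal of $\mf c$ generated by $z$. Next choose a finite-dimensional $\fb\subset I$ such that $\mf c$ lies in the ideal of $\fb$ generated by $\fa$.

Let $\mf p/\mf q\simeq\fs\otimes\Lambda(r)$ be a chief factor of $\fb$ covering $\fa$. Then $\mf c\subset\mf p$. The surjection $\mf p\to\fs$ is injective on $\fa$, since $\fs\otimes\Lambda^+$ is nilpotent. On the other hand $\fs$ has rank at most $\rho$ by Levi's theorem. So this surjection kills $z$, and therefore kills $\fa$, a contradiction.
\end{proof}

\subsection{Ultraproducts of chief factors.}

Let $\Sigma$ be the set of pairs $(\fb,Q)$, where $\fb\subset L$ is a finite-dimensional subalgebra and $Q$ is a nonabelian chief factor of $\fb$. For each pair fix an isomorphism $Q\simeq\fs\otimes\Lambda(r)$; here $\fs$ and $r$ depend on the pair. For a nonzero homogeneous $x\in L$, let $\Sigma_x$ be the set of pairs such that $x\in\fb$ and $x$ acts nontrivially on $Q$.

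Finitely many sets $\Sigma_{x_1},\dots,\Sigma_{x_l}$ always intersect. Indeed, by Lemma \ref{dense} and Proposition \ref{sl2}, the ideals of $L$ generated by the $x_a$ have a common subalgebra $\fa\simeq\mf{sl}_2$. The same then holds in some finite-dimensional $\fb$. On a chief factor covering $\fa$ the action of $\fa$ is nontrivial, and hence so is the action of each $x_a$.

Fix an ultrafilter $\cF$ on $\Sigma$ containing all the $\Sigma_x$. The words ``almost all'' refer to $\cF$. A homomorphism from a finite-dimensional subalgebra to an ultraproduct is represented by homomorphisms to almost all factors. If the subalgebra is semisimple and the homomorphism is injective, then almost all of these are injective, because there are only finitely many possible kernels.

A semisimple subalgebra $\fl\subset L$ acts on the object $\g$ with finitely many weights. If a dense subalgebra $I$ contains $\fl$, then all these weights occur in $I$, since the weight projections preserve $I$ and do not kill it. For rational $h\in\fl$, let $N(h)$ be the largest eigenvalue of $\ad h$ on $\g$. The next lemma will exclude both the Grassmann factors and the Cartan type superalgebras.

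\begin{lemma}\label{nowitt}
Let $I\subset L$ be a dense subalgebra and $\varphi:I\to\prod_\cF W(r')$ a homomorphism, where $r'$ depends on the index. Suppose that for each semisimple subalgebra $\fl\subset I$ and almost all indices, every rational $h\in\fl$ satisfies
\begin{equation}\label{lower}
N(h)\ge\tfrac12\sum_a|\lambda_a(h)|-\max_a|\lambda_a(h)|,
\end{equation}
where the $\lambda_a(h)$ are the eigenvalues of $h$ on $\Theta$. Then $\varphi$ is not injective.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is injective, and put $I^p=\varphi^{-1}(\prod_\cF W^p)$. The subalgebra $I^1$ contains no $\mf{sl}_2$, because $W^1$ is nilpotent. So it is not dense. If $x\in I^{n+1}$, then all the elements in Lemma \ref{dense} lie in $I^1$. Hence $I^{n+1}=0$.

Choose a semisimple $\fl\subset I$ of rank $\rho>2n+6$, with Cartan subalgebra $\mf t$. For each weight $\alpha$ of $\g$ choose a nonzero homogeneous $x_\alpha\in I$ of weight $\alpha$. Fix an index at which (\ref{lower}) holds and $\varphi$ is represented by a homomorphism on the subalgebra generated by $\fl$ and the $x_\alpha$. We may also require that it is injective on $\fl$ and sends no $x_\alpha$ into $W^{n+1}$. Then every weight of $\g$ occurs in $W(r')/W^{n+1}$. So it is a sum of at most $n+2$ terms $\pm\lambda_a$, where the $\lambda_a$ are the weights of $\Theta$.

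The action of $\fl$ on $\Theta$ is faithful, so the $\lambda_a$ span $\mf t^\vee$. Let $h$ be a vertex of the rational polytope defined by $|\lambda_a(h)|\le1$ for all $a$. Then $N(h)\le n+2$. At least $\rho$ of the numbers $|\lambda_a(h)|$ equal $1$, so (\ref{lower}) gives $N(h)\ge\rho/2-1>n+2$. This is a contradiction.
\end{proof}

For $(\fb,Q)\in\Sigma$, let $\fb'$ be the ideal of elements of $\fb$ acting on $Q$ by inner derivations. There are surjections $\fb'\to Q\to\fs$; call the composite $\pi$. The elements of $L$ lying in almost all $\fb'$ form an ideal $L'$, and we get a homomorphism $\pi:L'\to\prod_\cF\fs$.

\begin{prop}\label{embedding}
The ideal $L'$ is nonzero, the map $\pi:L'\to\prod_\cF\fs$ is injective, and almost all $\fs$ belong to the classical series.
\end{prop}

\begin{proof}
Theorem \ref{kac}b) gives a homomorphism $L\to\prod_\cF W(r)$. It satisfies (\ref{lower}) by Lemma \ref{eigen}, since $Q$ is a subquotient of $L$. So its kernel $L_1$ is nonzero, hence dense. The ideal $L_1$ acts through $\prod_\cF\Der\fs\otimes\Lambda(r)$. By Lemma \ref{capelli} with $d=3$, the map $L_1\to\prod_\cF\Out\fs$ has nonzero kernel. This kernel contains a copy of $\mf{sl}_2$. For almost all indices its image in the nilpotent algebra $\Out\fs\otimes\Lambda^+$ is zero. Thus $L'\ne0$.

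The kernel of $\pi$ embeds in $\prod_\cF\fs\otimes\Lambda^+$, by the choice of $\cF$. So it contains no $\mf{sl}_2$, and it is zero by Lemma \ref{dense} and Proposition \ref{sl2}.

By Lemma \ref{capelli}, the dimensions of the $\fs$ are not bounded on a set in $\cF$. If almost all $\fs$ were of Cartan type, $\pi$ would embed $L'$ in some $\prod_\cF W(r')$. As $\fs$ is a subquotient of $L$, Lemma \ref{eigen} would give (\ref{lower}), contradicting Lemma \ref{nowitt}.
\end{proof}

\subsection{A root grading.}

\begin{prop}\label{grading}
There is an embedding $\fk\to L_{\bar0}$ which makes $\g$ a $\Delta$-module.
\end{prop}

\begin{proof}
We begin with a remark on lifting. Let $\fl\subset L'\cap\fb'$ be semisimple, and let $\mf m$ be a Levi subalgebra of $\fb'_{\bar0}$ containing $\fl$. The map $\pi$ identifies an ideal $\mf m'$ of $\mf m$ with a Levi subalgebra of $\fs_{\bar0}$ and kills the complementary ideal. Any simple ideal of $\mf m$ onto which $\fl$ has nonzero projection lies in $L'$, because $L'$ is an ideal of $L$.

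By Proposition \ref{rank} we can take $\fl\subset L'$ of arbitrarily large rank. By Proposition \ref{embedding} there is an index at which $\fs$ is in a classical series and $\fl$ embeds in $\mf m'$. The remark then shows that $L'$ contains $\mf{sl}(Y)$, $\mf{so}(Y)$ or $\mf{sp}(Y)$ with $\dim Y\ge24$. So $\fk$ embeds in $L'$.

Let $h\in\fk$ be the Cartan element with $\e_1(h)=\dots=\e_6(h)=1$. Among all embeddings $\fk\to L'$ choose one for which the positive integer $N(h)$ is minimal. Every $\fk$-weight of $\g$ occurs in $L'$, and $\pi$ is injective. So we can fix an index such that $\fk\subset\fb'$, the algebra $\fs$ is in a classical series, and every $\fk$-weight of $\g$ occurs in $\fs$. It now suffices to show that the $\fk$-weights of $Y_{\fs}$ lie in $\Xi$.

Suppose not, and take $\mf m\supset\fk$ as above. Then $\mf m'$ has an ideal $\mf f=\mf{sl}(Y)$, $\mf{so}(Y)$ or $\mf{sp}(Y)$ such that $Y$ has a $\fk$-summand of highest weight $\lambda$ with $|\lambda|\ge2$. This summand has the weight $\e_1+\e_2$ if $|\lambda|$ is even, and the weight $\e_1+\e_2+\e_3$ if $|\lambda|$ is odd. By Weyl symmetry, the spectrum of $h$ on $Y$ is symmetric about zero and contains at least $\binom62=15$ eigenvalues $\ge2$, counted with multiplicity. So $\dim Y\ge30$, the algebra $\mf f$ is simple, and $\mf f\subset L'$.

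Let $h'$ be the image of the same Cartan element under a standard embedding $\fk\to\mf f$. On $Y$ it has each of the eigenvalues $1$ and $-1$ twelve times, and its other eigenvalues are zero. Choose a Cartan subalgebra and positive roots of $\mf m$ for which $h$ is dominant. Conjugate the standard embedding within $\mf f$ so that $h'$ is dominant as well. We claim that
$$
\omega(h)\ge2\omega(h')
$$
for every fundamental weight $\omega$ of $\mf m$. If $\omega$ does not belong to $\mf f$, the right side is zero and the left side is nonnegative. If $\omega$ is a fundamental weight of $\mf f$ other than a spin weight, its value is the sum of the $j$ largest eigenvalues on $Y$ for some $j$, and the inequality follows from the two spectra. For a spin weight, $\omega(h)\ge12$ and $\omega(h')=6$.

Applying the claim to the highest weights of $\mf m$ in $\g$, we get $N(h)\ge2N(h')$. This contradicts the minimality of $N(h)$.
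\end{proof}

\subsection{The enveloping algebra with involution.}

Fix $\fk$ as in Proposition \ref{grading}. We work in one of the categories $\cT_i$ over which it is defined, and call this category $\cD$.

Let $\hg=\Lambda^2\g/\partial(\Lambda^3\g)$ be the universal central extension of $\g$, where $\partial$ is the Chevalley--Eilenberg differential. As for ordinary Lie algebras, $\hg$ is perfect and maps uniquely over $\g$ to any central extension of $\g$. Since $\g$ is simple, every proper ideal of $\hg$ is central. The embedding of $\fk$ lifts to $\hg$, and $\hg_\alpha=\g_\alpha$ for $\alpha\ne0$. These weight spaces generate a noncentral ideal, so they generate $\hg$.

Let $J\subset U(\hg)$ be the ideal generated by $J_0$, and put
$$
E=U(\hg)/J=\one\oplus E^+,
$$
where $E^+$ is the image of the augmentation ideal. The antipode gives $E$ an involution, and $\fk$ gives it a frame.

\begin{lemma}\label{module}
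The kernel of $\hg\to E$ is central.
\end{lemma}

\begin{proof}
We construct a $\hg$-module on which $\fk$ acts nontrivially with weights in $\Xi$. In this proof $i,j,l\in\{1,\dots,6\}$, and we say that $i$ \emph{avoids} a weight if the $i$-th coordinate of the weight is zero. Let $x_{ij}\in\mf{gl}_6\subset\fk$ be the elementary matrix of weight $\e_i-\e_j$.

Let $\mu\in\Xi$, and let $i,j,l$ be distinct indices avoiding $\mu$. Then $x_{ij}$ and $x_{lj}$ kill $\g_{\e_i+\mu}$, since the resulting weights are not in $\Delta$. So on $\g_{\e_i+\mu}$ we have
$$
\ad x_{ij}\ad x_{ji}=1,\qquad\ad x_{lj}\ad x_{ji}=\ad x_{li}.
$$
Thus the maps $\ad x_{ji}$ consistently identify the objects $\g_{\e_i+\mu}$, for all $i$ avoiding $\mu$, with a single object $V_\mu$. Put $V=\bigoplus_{\mu\in\Xi}V_\mu$, and $V_\nu=0$ for $\nu\notin\Xi$. Then $V_\nu=\g_{\e_i+\nu}$ for every weight $\nu$ and every $i$ avoiding $\nu$.

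For $0\ne\alpha\in\Delta$ define $\sigma_\alpha:\g_\alpha\to\uEnd(V)$ on $V_\mu$ by the bracket
$$
\g_\alpha\otimes\g_{\e_i+\mu}\to\g_{\e_i+\mu+\alpha},
$$
where $i$ avoids $\alpha$ and $\mu$. This does not depend on $i$, because $x_{ji}$ kills $\g_\alpha$ when $i$ and $j$ avoid $\alpha$.

Let $\Gamma_\alpha\subset\g\oplus\uEnd(V)$ be the graph of $\sigma_\alpha$. Put $\Gamma_0=\sum_{\alpha\neq0}[\Gamma_\alpha,\Gamma_{-\alpha}]$, and $\Gamma_\nu=0$ for $\nu\notin\Delta$. For nonzero $\alpha,\beta\in\Delta$ and $\mu\in\Xi$, at most five indices fail to avoid one of the three weights, so some $i$ avoids them all. With this $i$, every composite of operators $\sigma_{\pm\alpha}$, $\sigma_\beta$ on $V_\mu$ is the corresponding composite of adjoint operators on $\g_{\e_i+\mu}$. Hence
$$
[\Gamma_\alpha,\Gamma_\beta]\subset\Gamma_{\alpha+\beta},\qquad[[\Gamma_\alpha,\Gamma_{-\alpha}],\Gamma_\beta]\subset\Gamma_\beta.
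$$
By the Jacobi identity, $\Gamma=\bigoplus_{\alpha\in\Delta}\Gamma_\alpha$ is a graded Lie algebra. It surjects onto $\g$. The kernel is an ideal contained in $\Gamma_0$, so it commutes with all $\Gamma_\alpha$, $\alpha\ne0$, and is central.

We obtain a map $\hg\to\Gamma$, and so an action of $\hg$ on $V$ in which $\g_\alpha$ acts by $\sigma_\alpha$. The $j$-th basic Cartan element of $\fk$ is a commutator of root vectors of weights $\pm2\e_j$. Computing with an index $i\ne j$ shows that $V_\mu$ has weight $\mu$. Hence $J$ kills $V$. Finally $V_{-\e_j}$ contains $x_{ij}$, so $\fk$ acts nontrivially. Thus the kernel of $\hg\to E$ is a proper ideal.
\end{proof}

Let $\mf n$ be the largest subobject of $E^+$ with $E^+\mf nE^+=0$. It is a $*$-ideal. Put $R=E^+/\mf n$.

\begin{prop}\label{envelope}
The algebra $E$ has finite length, and $R$ is an absolutely simple algebra with involution. The map $\hg\to R$ has image $[K(R),K(R)]$ and induces an isomorphism $\g\simeq\LL(R)$.
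\end{prop}

\begin{proof}
For $|a|\ne|b|$ put $B_{ab}=p_a\hg p_b\subset p_aEp_b$. Under the isomorphism of Lemma \ref{frame}a) it corresponds to $\g_{\e_a-\e_b}$, which embeds in $K(E)$ by Lemma \ref{module}. By (\ref{bracket}), $B_{ab}B_{bc}\subset B_{ac}$ when $|a|,|b|,|c|$ are distinct. Also $e_{ab}\in B_{ab}$ if $a,b\ne0$. It follows that the objects
$$
B=e_{1a}B_{ab}e_{b1},\qquad B'=e_{1a}B_{a0},\qquad B''=B_{0a}e_{a1}
$$
do not depend on the nonzero indices $a,b$, and that
$$
BB\subset B,\qquad BB'\subset B',\qquad B''B\subset B'',\qquad B'B''\subset B.
$$
Therefore
$$
\bigoplus_{a,b\ne0}e_{a1}Be_{1b}\ \oplus\ \bigoplus_{a\ne0}\left(e_{a1}B'\oplus B''e_{1a}\right)\ \oplus\ B''B'
$$
is a subalgebra of $E^+$. It contains the objects $\g_{\e_a-\e_b}$ with $|a|\ne|b|$, which generate $\hg$. So it equals $E^+$.

Consequently $E$ has finite length, $E^+=E^+p_1E^+$, and $B_{ab}=p_aEp_b$. The image of $\hg$ thus contains $K(E)_{\e_a-\e_b}$ for $|a|\ne|b|$, and hence all weight spaces of $K(E)$ of nonzero weight. By Lemma \ref{frame}b) it equals $[K(E),K(E)]$. So the image of $\hg$ in $R$ is $[K(R),K(R)]$. Since $p_1\mf np_2=0$, we have $p_1Rp_2\simeq\g_\alpha$ for $\alpha=\e_1-\e_2$. In particular the kernel of $\hg\to R$ is proper, hence central. This gives $\g\simeq\LL(R)$.

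Let $M\subset\uEnd(R)$ be generated by the left multiplications and $*$, and let $q(r)=p_1rp_2$. For $u\in U(\hg)$ the operator
$$
r\mapsto p_1\big(\ad(u)(r-r^*)\big)p_2
$$
on $p_1Rp_2$ lies in $qMq$. It corresponds to the compression of $\ad(u)$ to $\g_\alpha$. As $\g$ is absolutely simple, $qMq=\uEnd(qR)$.

The $M$-submodules of $R$ are its $*$-ideals. The one generated by $qR$ contains $p_1$, so it is $R$. If $q$ kills a $*$-ideal, then its preimage $Y\subset E^+$ satisfies $p_1Yp_2=0$. Then $E^+YE^+\subset E^+p_1Yp_2E^+=0$, so $Y=\mf n$. Now Lemma \ref{corner} gives $M=\uEnd(R)$.
\end{proof}

So far $R$ lives in $\cD$ and depends on $\fk$. The algebra $U(\hg)$, on the other hand, is defined over $\cC$.

\begin{prop}\label{descent}
The ideal $J$ comes from an ideal of $U(\hg)$ defined over $\cC$. Hence $R$ and the isomorphism $\g\simeq\LL(R)$ are defined over $\cC$.
\end{prop}

\begin{proof}
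Let $\mathcal G$ be the affine group scheme in $\cD$ of tensor automorphisms of the functor $\cC\to\cD$. By \cite[Th\'eor\`eme 8.17]{De1}, $\cC$ is equivalent to the category of representations of $\mathcal G$ in $\cD$ which are compatible with the canonical action of the fundamental group of $\cD$. So a $\mathcal G$-stable subobject of an (ind-)object from $\cC$ comes from $\cC$. It is therefore enough to prove the following: for every commutative ind-algebra $O$ in $\cD$ and every $O$-linear automorphism $\phi$ of the Lie algebra $\hg\otimes O$, the induced automorphism of $U(\hg)\otimes O$ maps $J_0$ into $J\otimes O$.

Let $\fk$ act through $\phi(\fk)\subset\Hom(\one,\hg\otimes O)$. Its action on $\hg\otimes O$ is conjugate by $\phi$ to the original one, so $\hg\otimes O$ is a $\Delta$-module. The cokernel of $\hg\otimes O\to K(E)\otimes O$ is a trivial module, since the image of $\hg$ is $[K(E),K(E)]$. So $K(E)\otimes O$ is a $\Delta$-module. Lemma \ref{rigid}, applied to the ordinary algebra $\Hom(\one,E\otimes O)$, shows that $\phi(J_0)$ vanishes in $E\otimes O$.

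The last assertion follows because the formation of $\mf n$ and of $\LL$ commutes with tensor functors.
\end{proof}

\subsection{The classification theorem.}

\begin{thm}\label{main}
Let $\cC$ be a pre-Tannakian category with enough points, for instance one with a tensor functor to $\Rep(G,\mu)\boxtimes\sVec$ for an oligomorphic category $\Rep(G,\mu)$.

\textbf{a)} A small Lie algebra in $\cC$ is absolutely simple if and only if it corresponds, under Deligne's equivalence, to a simple finite-dimensional Lie superalgebra with an action of the supergroup.

\textbf{b)} The construction $R\mapsto\LL(R)$ is an equivalence from the groupoid of large absolutely simple algebras with involution in $\cC$ to the groupoid of large absolutely simple Lie algebras in $\cC$.
\end{thm}

\begin{proof}
Part a) holds because the fiber functor preserves and reflects absolute simplicity, which in $\sVec$ is the same as simplicity.

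In b), the functor is well defined by Theorem \ref{converse}. Let $\g$ be large and absolutely simple. Propositions \ref{envelope} and \ref{descent} give an absolutely simple $R$ in $\cC$ with $\g\simeq\LL(R)$. It is large, since $\g$ is a subquotient of it. It remains to show that for any large absolutely simple $R'$, any isomorphism $\g\simeq\LL(R')$ is induced by a unique isomorphism $R\simeq R'$ of algebras with involution.

The given isomorphism lifts uniquely to $\hg\to[K(R'),K(R')]$. Since $\hg$ generates $R$, this proves uniqueness. The lift extends to a $*$-homomorphism $U(\hg)\to R'$, whose properties we may check in $\cD$. There $K(R')$ is a $\Delta$-module, as it has a filtration whose factors are $\g$ and trivial modules. By Lemma \ref{rigid}, $\fk$ gives a nonzero frame in $R'$. So we get a map $E^+\to R'$. Its image contains all $K(R')_\alpha$ with $\alpha\ne0$, so by Lemma \ref{frame}b) it equals $R'p_1R'=R'$. Since $R'$ is unital, $\mf n$ maps to zero. The resulting surjection $R\to R'$ is injective, because $R$ has no proper nonzero $*$-ideal.
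\end{proof}

\begin{rem}
We do not know whether the theorem holds in every pre-Tannakian category over $\CC$. Outside the categories of the next subsection, we make no claim about simple Lie algebras that are not absolutely simple.
\end{rem}

\section{Applications.}

\subsection{Simple Lie superalgebras in $\Rep(S_t)$ and $\Rep(GL_t)$.}

Let $\cC$ be $\Rep(S_t)$ with $t\notin\mathbb Z_{\ge0}$, or $\Rep(GL_t)$ with any $t$. We recall its description from \cite[Theorem 1.1]{Har} and \cite[Theorem 1.4.1]{HK}. There are groups $G_m=S_{t_m}$, respectively $GL_{t_m}$, with $t_m\to\infty$, and algebraically closed fields whose characteristics are zero or tend to infinity. The category $\cC$ is the full subcategory of an ultraproduct of the categories $\Rep(G_m)$ generated by the defining representation under sums, tensor products, duals and subquotients. A small object is an ultraproduct of representations of bounded dimension, so it is a sum of copies of $\one$. In particular $\one$ is the only invertible object.

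Let $\mathrm{Cl}_1$ be the Clifford superalgebra on one odd generator. For a large object $V$ of $\cC\boxtimes\sVec$, consider the following algebras with involution and their Lie algebras.

$\bullet$ $R=A\times A^{\op}$ with $A=\uEnd(V)$. Then $\LL(R)$ is $\mf{sl}(V)$ if $\dim V\ne0$, and $\mf{psl}(V)$ if $\dim V=0$.

$\bullet$ $R=A\times A^{\op}$ with $A=\uEnd(V)\otimes\mathrm{Cl}_1$ and $V$ even. Then $\LL(R)=\mf{psq}(V)$.

$\bullet$ $R=\uEnd(V)$, with the adjoint involution of a nondegenerate supersymmetric form. Then $\LL(R)$ is $\mf{osp}(V)$ if the form is even, and $\mf{spe}(V)$ if it is odd.

We call these Lie superalgebras \emph{classical}. They are ultraproducts of the usual superalgebras with the same names, so they agree with those of \cite[Definition 5.1.1]{HK}, where $\mf{psq}$ and $\mf{spe}$ are written $\mf q$ and $\mf p$. By a \emph{constant} simple Lie superalgebra we mean a simple Lie algebra in $\sVec\subset\cC\boxtimes\sVec$.

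\begin{lemma}\label{split}
The absolutely simple Lie superalgebras in $\cC$ are the constant simple ones and the classical ones.
\end{lemma}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{azumaya}, we have to find the Azumaya algebras in $\cC\boxtimes\sVec$ and their involutions.

First let $A$ be an Azumaya algebra in $\cC$. It is an ultraproduct of algebras $A_m=\End(V_m)$, with $V_m$ a projective representation of $G_m$. We claim that $A\simeq\uEnd(V)$ with $V\in\cC$. For $S_t$ this is \cite[Lemmas 2.2.3 and 2.2.6]{HK}. For $GL_t$, the $V_m$ lift to linear representations, since central extensions of $GL_{t_m}$ by $\mathbb G_m$ split. The weights of $A_m$ have $\ell^1$-norm at most a constant $c$. Let $Y_m$ be a composition factor of $V_m$, with highest weight $\lambda$. Then $\lambda-w_0\lambda$ is a weight of $A_m$. Twisting $V_m$ by a power of the determinant so that a middle coordinate of $\lambda$ is zero, we get $|\lambda|\le c$. So $Y_m$ is a subquotient of a mixed tensor power of degree at most $c$. Now $V_m$ embeds in $V_m\otimes Y_m^\vee\otimes Y_m$, a subquotient of $A_m\otimes Y_m$. This proves the claim.

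An Azumaya algebra $A$ in $\cC\boxtimes\sVec$ is an ultraproduct of simple superalgebras, almost all of type $M(p|q)$ or almost all of type $Q(p)$. In the first case $A$ becomes $\uEnd(V)$ when the grading is forgotten. The grading automorphism is inner, as in the proof of Proposition \ref{azumaya}, so it comes from a grading of $V$. In the second case $A_{\bar0}=\uEnd(V)$. The odd part of the ungraded center of $A$ is invertible, hence trivial, so $A=\uEnd(V)\otimes\mathrm{Cl}_1$.

The algebra $\uEnd(V)\otimes\mathrm{Cl}_1$ has no involution. Indeed, an involution would send the generator $\theta$ of the ungraded center to $\pm\theta$, and so would send $\theta^2=1$ to $-1$. An involution of $\uEnd(V)$ makes $V^\vee$ a left module, isomorphic by Morita equivalence to $V$ or $\Pi V$. So it is the adjoint for an even or odd nondegenerate form. The form is unique up to a scalar, hence supersymmetric or skew. Replacing $V$ by $\Pi V$ exchanges these two cases.
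\end{proof}

Part a) of the next theorem proves \cite[Conjecture 5.2.1]{HK}.

\begin{thm}
\textbf{a)} For $t\notin\mathbb Z_{\ge0}$, the simple Lie superalgebras in $\Rep(S_t)$ are exactly the algebras $\Ind_{S_{t-j}\times H}^{S_t}\mf h$. Here $j\ge0$, $H\subset S_j$, and $\mf h$ is a constant simple or classical Lie superalgebra in $\Rep(S_{t-j})$ on which $H$ acts by automorphisms. The data $(j,H,\mf h)$ are unique up to conjugation in $S_j$ and equivariant isomorphism.

\textbf{b)} For every $t\in\CC$, the simple Lie superalgebras in $\Rep(GL_t)$ are exactly the constant simple ones and the classical ones.
\end{thm}

\begin{proof}
A Lie superalgebra $\g$ in $\cC$ is an ultraproduct of superalgebras $\g_m$ with an action of $G_m$. Since $\cC$ is closed under subquotients, $\g$ is simple if and only if almost all $\g_m$ are nonabelian and have no proper nonzero $G_m$-stable ideal. Assume this. The radical of the multiplication algebra of $\g_m$ is $G_m$-stable and nilpotent, so it kills $\g_m$. The center of $\g_m$ is zero. Hence $\g_m$ is a direct sum of simple ideals, permuted transitively by $G_m$. Let $\mf h_m$ be one of them.

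The group $GL_{t_m}$ is connected, so in case b) we have $\g_m=\mf h_m$; put $\mf h=\g$. In case a), $\g_m$ is induced from the stabilizer of $\mf h_m$. By \cite[Lemma 2.2.1]{HK}, almost all these stabilizers are conjugate to $S_{t_m-j}\times H$ for fixed $j$ and $H$. By the same lemma the ultraproduct $\mf h$ of the $\mf h_m$ is a superalgebra in $\Rep(S_{t-j})$ with an action of $H$, and $\g$ is induced from $\mf h$.

In both cases, the subobjects of $\uEnd(\mf h)$ spanned by products of at most $l$ adjoint operators stabilize at some $l$. They then stabilize at the same $l$ for almost all $\mf h_m$. The simple superalgebra $\mf h_m$ is absolutely simple, so the stable value is $\End(\mf h_m)$. Thus $\mf h$ is absolutely simple, and Lemma \ref{split} applies.

Conversely, the listed $\mf h$ are absolutely simple by Lemma \ref{split}. So almost all $\mf h_m$ are simple, and the induced algebras have no proper nonzero stable ideals. For uniqueness, the stabilizer of a simple ideal of $\g_m$, together with its action on that ideal, is determined up to conjugation in $S_{t_m}$. For large $m$, a conjugation between subgroups $S_{t_m-j}\times H$ and $S_{t_m-j'}\times H'$ matches their long orbits. So $j=j'$, and the conjugating element lies in $S_{t_m-j}\times S_j$.
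\end{proof}

\subsection{A non-split example.}

Let $q$ be an odd prime power. In an ultraproduct of the categories of representations of $Sp_{2m}(\mathbb F_q)$ over $\overline{\mathbb Q}$, let $\cC$ be the subcategory generated by the permutation representations on $\mathbb F_q^{2m}$. We identify the ultrapower of $\overline{\mathbb Q}$ with $\CC$. The number of orbits on $r$-tuples of vectors is eventually constant in $m$, so $\cC$ is semisimple and pre-Tannakian.

Let $\cC_j$ be the same category for the subgroups $Sp_{2m-2j}(\mathbb F_q)$. Every $r$-tuple of vectors is conjugate to one fixed by $Sp_{2m-2r}(\mathbb F_q)$. So the argument of Proposition \ref{examples}, applied to the system $\cC_j\boxtimes\sVec$, shows that $\cC$ has enough points.

Let $\omega_m$ be a Weil representation of $Sp_{2m}(\mathbb F_q)$. As a representation, $\End(\omega_m)$ is the permutation representation on $\mathbb F_q^{2m}$. Hence the ultraproduct $A$ of these algebras is a large Azumaya algebra in $\cC$.

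\begin{prop}
The Lie algebra $[A,A]$ is absolutely simple. It is not isomorphic to any of $\mf{sl}(V)$, $\mf{psl}(V)$, $\mf{psq}(V)$, $\mf{osp}(V)$, $\mf{spe}(V)$ in any $\cC_j\boxtimes\sVec$.
\end{prop}

\begin{proof}
We have $[A,A]=\LL(A\times A^{\op})$, and $A$ is purely even. By Theorem \ref{main} it suffices to show that $A\not\simeq\uEnd(V)$ for $V\in\cC_j$. Suppose otherwise. For large $m$ the groups $Sp_{2m-2j}(\mathbb F_q)$ are perfect, so $V$ is the ultraproduct of the restrictions of the $\omega_m$. The object $V$ has a nonzero point in some $\cC_l$. But the restriction of $\omega_m$ to $Sp_{2m-2l}(\mathbb F_q)$ is a multiple of $\omega_{m-l}$, which has no invariant vectors for large $m$.
\end{proof}

\begin{thebibliography}{ABG}

\bibitem[ABG]{ABG} B.~Allison, G.~Benkart, Y.~Gao, \emph{Lie algebras graded by the root systems $BC_r$, $r\ge2$}, Mem. Amer. Math. Soc. 158 (2002), no.~751.

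\bibitem[AC+]{ACE} I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik, G.~Sanmarco, \emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

\bibitem[BBZ]{BBZ} Yu.~Bahturin, A.~Baranov, A.~Zalesski, \emph{Simple Lie subalgebras of locally finite associative algebras}, J. Algebra 281 (2004), 225--246.

\bibitem[BS]{BS} Yu.~Bahturin, H.~Strade, \emph{Locally finite-dimensional simple Lie algebras}, Russian Acad. Sci. Sb. Math. 81 (1995), 137--161.

\bibitem[Bar]{Bar} A.~Baranov, \emph{Simple diagonal locally finite Lie algebras}, Proc. London Math. Soc. 77 (1998), 362--386.

\bibitem[BM]{BM} S.~Berman, R.~Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. 108 (1992), 323--347.

\bibitem[Che]{Che} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995), 1--43.

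\bibitem[De1]{De1} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem[De2]{De2} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002), 227--248.

\bibitem[De3]{De3} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova, \emph{Deligne categories and the limit of categories $\Rep(GL(m|n))$}, Int. Math. Res. Not. 2020, 4602--4666.

\bibitem[Et]{Et} P.~Etingof, \emph{Representation theory in complex rank, I}, Transform. Groups 19 (2014), 359--381; \emph{II}, Adv. Math. 300 (2016), 473--504.

\bibitem[Har]{Har} N.~Harman, \emph{Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.

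\bibitem[HK]{HK} N.~Harman, D.~Kalinov, \emph{Classification of simple algebras in the Deligne category $\Rep(S_t)$}, J. Algebra 549 (2020).

\bibitem[HS]{HS} N.~Harman, A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[Her]{Her} I.~N.~Herstein, \emph{Topics in ring theory}, University of Chicago Press, 1969.

\bibitem[Kac]{Kac} V.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[Sci]{Sci} L.~Sciarappa, \emph{Simple commutative algebras in Deligne's categories $\Rep(S_t)$}, arXiv:1506.07565.

\bibitem[Ser]{Ser} A.~Sergeev, \emph{Irreducible representations of solvable Lie superalgebras}, Represent. Theory 3 (1999), 435--443.

\bibitem[Zel]{Zel} E.~Zelmanov, \emph{Lie algebras with a finite grading}, Mat. Sb. 124 (1984), 353--392.

\end{thebibliography}

\end{document}
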